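\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]

\def\R{\mathbb{R}}
\def\Sn{\mathbb{S}^n}
\def\e{\epsilon}
\def\s{\sigma}
\def\la{\lambda}
\def\p{\partial}
\def\<{\langle}
\def\>{\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\begin{document}
\title[$L^p$ Alexandrov--Fenchel inequalities]
{Sharp $L^p$ Alexandrov--Fenchel inequalities on arbitrary $k$-convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification. Primary 53C42; Secondary 35J60, 52A40.}

\begin{abstract}
We prove a sharp $L^p$ form of the Alexandrov--Fenchel inequality between the $k$-th and $(k-1)$-th mean curvatures for every smooth bounded $k$-convex domain in $\R^{n+1}$. No starshapedness, symmetry, topological or minimizing hypothesis is needed. The exponent $p$ can be taken below an absolute constant for all $n$ and $k$, and it tends to $1$ as $k/n\to0$.
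\end{abstract}

\maketitle

\section{Introduction}

In \cite{Xiao}, Xiao solved the homogeneous $k$-Hessian equation outside a domain $\Omega\subset\R^{n+1}$,
\be\label{exterior}
\left\{
\begin{aligned}
&\s_k(D^2u)=0\ \ {\rm in}\ \ \R^{n+1}\setminus\bar\Omega\\
&u=-1\ \ {\rm on}\ \ \p\Omega\\
&u(x)\to0\ \ {\rm as}\ \ |x|\to\infty,
\end{aligned}\right.
\ee
where $2k<n+1$, and used the solution to bound a weighted curvature integral from below.

\begin{theorem}[\cite{Xiao}]\label{thm-xiao}
If $\Omega$ is $(k-1)$-convex and starshaped, then
\[
\int_{\p\Omega}|Du|^{n+1-k}\s_{k-1}\,dA\geq|\Sn|\binom n{k-1}\Big(\frac{n+1-2k}{k}\Big)^{n+1-k},
\]
with equality only for balls.
\end{theorem}

This is a higher order counterpart of the $L^p$-Minkowski inequality of Agostiniani--Fogagnolo--Mazzieri \cite{AFM}, which bounds the integral of $|H|^p$ from below by a power of the $p$-capacity. Both results involve an auxiliary potential, and Theorem \ref{thm-xiao} needs starshapedness. Here we look for sharp inequalities that involve curvature integrals alone and hold under a purely local hypothesis.

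We need some notation. For a symmetric $n\times n$ matrix $A$, let $\s_j(A)$ be the $j$-th elementary symmetric function of its eigenvalues, and put
\[
H_j(A)=\binom nj^{-1}\s_j(A),\qquad H_0=1,\qquad \Gamma_k=\{A: H_1(A)>0,\dots,H_k(A)>0\}.
\]
Throughout, $\Omega\subset\R^{n+1}$ is a bounded connected open set with smooth boundary $\Sigma$, outer normal $\nu$ and shape operator $h=d\nu$. We write $H_j=H_j(h)$ and $d\mu=dA/|\Sn|$. Thus $H_j=1$ and $\mu(\Sigma)=1$ for the unit ball.

\begin{definition}
The domain $\Omega$ is \textbf{$k$-convex} if $h\in\Gamma_k$ at every point of $\Sigma$.
\end{definition}

The central problem in this subject asks whether every $k$-convex domain satisfies the Alexandrov--Fenchel inequality
\be\label{AF}
\int_\Sigma H_k\,d\mu\geq\Big(\int_\Sigma H_{k-1}\,d\mu\Big)^{\frac{n-k}{n-k+1}}.
\ee
This is a sharp lower bound for the $L^1$ norm of $H_k/H_{k-1}$ with respect to the measure $H_{k-1}d\mu$. We prove the sharp lower bound for the $L^p$ norm.

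\begin{theorem}\label{thm-main}
There is an absolute constant $C_0$ with the following property. Let $1\leq k\leq n-1$ and
\be\label{range}
p\geq1+C_0\,\frac kn\log\frac{en}{k}.
\ee
Then every $k$-convex domain $\Omega\subset\R^{n+1}$ satisfies
\be\label{main}
\int_\Sigma\Big(\frac{H_k}{H_{k-1}}\Big)^pH_{k-1}\,d\mu\geq\Big(\int_\Sigma H_{k-1}\,d\mu\Big)^{\frac{n-k+1-p}{n-k+1}}.
\ee
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

The function $x\log(e/x)$ increases from $0$ to $1$ on $(0,1]$. Hence we obtain

\begin{corollary}\label{cor-main}
\begin{itemize}
\item[(i)] For $p\geq1+C_0$, inequality \eqref{main} holds for all $k$-convex domains, in all dimensions and for all $k$.
\item[(ii)] For each $p>1$ there is $c(p)>0$ such that \eqref{main} holds for all $k$-convex domains whenever $k\leq c(p)n$. In particular, for $k\leq c(2)n$,
\[
\int_\Sigma\frac{H_k^2}{H_{k-1}}\,d\mu\geq\Big(\int_\Sigma H_{k-1}\,d\mu\Big)^{\frac{n-k-1}{n-k+1}}.
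\]
\end{itemize}
\end{corollary}

The first half of the proof also gives an explicit sharp inequality which keeps the left side of \eqref{AF} and modifies the right side.

\begin{theorem}\label{thm-second}
For $1\leq k\leq n-1$, every $k$-convex domain $\Omega\subset\R^{n+1}$ satisfies
\[
\int_\Sigma H_k\,d\mu\geq\Big(\int_\Sigma H_k^{\frac kn}H_{k-1}^{1-\frac kn}\,d\mu\Big)^{\frac n{n+1}}.
\]
Equality holds if and only if $\Omega$ is a ball.
\end{theorem}

\begin{remark}
We do not reach $p=1$, which is \eqref{AF} itself and remains open in general. No $p\in(0,1)$ is possible. Indeed, along smooth convex bodies tending to a cube, the measures $H_kd\mu$ and $H_{k-1}d\mu$ have mutually singular limits, so the left side of \eqref{main} tends to zero. For $p\geq n-k+1$, inequality \eqref{main} follows from the classical total curvature bound \cite{CL}; see Section \ref{sec-proof}. Theorem \ref{thm-main} replaces this dimensional exponent by \eqref{range}. We have not optimized $C_0$, so the theorem gives nothing new when $n-k$ is small.
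\end{remark}

For convex bodies \eqref{AF} is classical. Trudinger \cite{Tru} proposed a proof for $k$-convex domains, which turned out to be incomplete. Guan--Li \cite{GL} proved \eqref{AF} for starshaped domains; see \cite{Li, SW} for spiral-starshaped and axisymmetric ones. For $k=1$ it holds on outward minimizing domains by an argument of Huisken; see \cite{FS, AFM}. Assuming $(k+1)$-convexity, Chang--Wang \cite{CW1} obtained \eqref{AF} with a non-sharp constant, and Chang--Wang \cite{CW2} and Qiu \cite{Qiu} obtained sharp bounds in terms of the volume. Recently Li--Li \cite{LL2} and Fogagnolo--Mazzieri \cite{FM} settled the case $n=2$, and Li--Li \cite{LL1} settled $k=n-1$ when $\Sigma$ is diffeomorphic to a sphere. For inequalities with $p>1$, see the work of Wang--Yang \cite{WY} on gradient-weighted Hessian potentials and, when $k=1$ and $p=2$, the sharp Michael--Simon inequality of Case--Mengesha \cite{CM}.

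The paper is organized as follows. In Section \ref{sec-linear} we solve a linear equation on $\Sigma$ whose coefficient is the Newton tensor $T_{k-1}(h)$, and cover the unit ball by the map $(x,t)\mapsto\nabla u+t\nu$. This is Brendle's version \cite{Bre} of the Alexandrov--Bakelman--Pucci method, with a radial weight as in \cite{Bre, BE}. It was applied to Newton tensors by Pham \cite{Pham}, whose estimate contains $1/\det T_{k-1}$. For $k=1$ the Newton tensor is the identity, and our proof is only a variant of Brendle's. For $k\geq2$ the tensor degenerates where $H_k$ is small, and the usual bound for the Jacobian blows up there.

Sections \ref{sec-jacobian} and \ref{sec-monotone} overcome this degeneracy and form the core of the paper. In Section \ref{sec-jacobian} we bound the Jacobian by a one-dimensional integral. This gives a sharp estimate, a stable version of it, and an estimate that survives as $H_k\to0$. The last one costs a term $H_{k-1}(\nabla^2u+th)$, which has no pointwise bound. In Section \ref{sec-monotone} we control its integral, with the sharp constant, by a monotonicity formula. In Section \ref{sec-pointwise} these estimates are merged into a single pointwise inequality, which we integrate in Section \ref{sec-proof}.

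\section{The linear problem}\label{sec-linear}

From now on $\Omega$ is $k$-convex, $1\leq k\leq n-1$, and we write
\[
l=n-k,\qquad G=H_{k-1}(h),\qquad q=\frac{H_k(h)}{H_{k-1}(h)}.
\]
The letters $c$ and $C$ denote positive absolute constants. In particular they do not depend on $n$ or $k$.

\subsection{G{\aa}rding cones}
Let $T_{j-1}(A)=\p\s_j/\p A$. We use the following standard facts; see \cite{Gar, CNS}.
\begin{itemize}
\item[(G1)] $\Gamma_n\subset\dots\subset\Gamma_1$ are open convex cones. The function $H_j^{1/j}$ is concave on $\bar\Gamma_j$, hence superadditive there.
\item[(G2)] The polynomial $\la\mapsto H_j(A-\la I)$ has only real roots, and its derivative is $-jH_{j-1}(A-\la I)$. If $r_j$ is its smallest root, then $A-\la I\in\Gamma_j$ exactly when $\la<r_j$. In particular $r_n\leq\dots\leq r_1$.
\item[(G3)] ${\rm tr}\,T_{j-1}(A)=(n-j+1)\s_{j-1}(A)$. For a unit vector $e$ we have $T_{j-1}(A)(e,e)=\s_{j-1}(A')$, where $A'$ is the compression of $A$ to $e^\perp$, and $A\in\Gamma_j$ implies $A'\in\Gamma_{j-1}$. Hence $0<T_{j-1}(A)\leq T_{j-1}(A+B)$ for $A,B\in\Gamma_j$.
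\item[(G4)] If $h>0$, Newton's inequalities give $\det h\leq Gq^{l+1}$, with equality only if $h$ is a multiple of $I$.
\end{itemize}
Put $P=T_{k-1}(h)/{\rm tr}\,T_{k-1}(h)$ and $\<A,B\>={\rm tr}(AB)$. Then $P>0$, $\<P,I\>=1$ and $\<P,h\>=q$. The differential of $H_k$ at $h$ is $kGP$. Since $H_k^{1/k}$ lies below its tangent plane at $h$, we get G{\aa}rding's inequality
\be\label{garding}
\<P,B\>>0\quad\mbox{and}\quad H_k(B)\leq Gq^{1-k}\<P,B\>^k\qquad\mbox{for }B\in\Gamma_k.
\ee

\subsection{The contact set}
The hypersurface $\Sigma$ is connected, since an inner boundary component would contain a point with $h<0$. By the Codazzi equations $GP$ is divergence free. So for every $w\in C^\infty(\Sigma)$ with $\int_\Sigma wG\,d\mu=0$ there is a smooth solution of
\be\label{linear}
\<P,\nabla^2u\>=w\quad\mbox{on }\Sigma.
\ee
We choose $w$ later. Set
\[
s=|\nabla u|,\qquad A_t=\nabla^2u+th,\qquad\mbox{so that}\quad\<P,A_t\>=w+tq.
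\]
Let $X$ be the position vector. If $x$ is a minimum point of $u-\xi\cdot X$, where $\xi\in\R^{n+1}$, then $\xi=\nabla u(x)+t\nu(x)$ for some $t$, and the Hessian of $u-\xi\cdot X$ at $x$ is $A_t$.

Let $U$ be the set of points $x\in\Sigma$ which, for some $|\xi|<1$, are the unique minimum point of $u-\xi\cdot X$ and are nondegenerate. For $x\in U$ we have $s<1$, and the set
\[
I_x=\{t: s^2+t^2<1,\ A_t>0\}
\]
is nonempty. Given an integer $m\geq0$, put $M=n+m+1$ and
\be\label{rho}
\rho(x)=M\int_{I_x}(s^2+t^2)^{m/2}\det A_t\,dt,\qquad x\in U.
\ee

\begin{lemma}(\textbf{Covering of the ball})\label{lem-cover}
The set $U$ is open, and $\int_U\rho\,d\mu\geq1$.
\end{lemma}
\begin{proof}
A unique nondegenerate minimum persists when $\xi$ is perturbed. The resulting map $\xi\mapsto x(\xi)$ has differential $\zeta\mapsto A_t^{-1}\zeta^\top$, so it is a submersion. Hence $U$ is open.

The concave function $\xi\mapsto\min_\Sigma(u-\xi\cdot X)$ is differentiable almost everywhere, and where it is differentiable the minimum point is unique. The map $(x,t)\mapsto\nabla u+t\nu$ has Jacobian $\det A_t$. By Sard's theorem the minimum is also nondegenerate for almost every $\xi$. Thus the image of $\{(x,t):x\in U,\ t\in I_x\}$ has full measure in the unit ball. Since $M\int_{|\xi|<1}|\xi|^md\xi=|\Sn|$, the area formula finishes the proof.
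\end{proof}

\section{Estimates of the Jacobian}\label{sec-jacobian}

This section is algebraic. We fix $h\in\Gamma_k$ and a matrix $A>0$, and write
\[
y=\<P,A\>,\qquad\varrho(A)=\frac{\det A}{Gq^{1-k}y^n}.
\]
Let $f_j(\la)=H_j(A-\la I)$ for $\la<r_j$, and $f_j(\la)=0$ for $\la\geq r_j$. We put $f_0=1$. By (G2) these functions are continuous, nonnegative and nonincreasing. Applying \eqref{garding} to $A-\la I$ gives
\be\label{fk}
f_k(\la)\leq Gq^{1-k}(y-\la)_+^k\qquad\mbox{for all }\la\in\R.
\ee

\begin{lemma}(\textbf{Sharp estimate})\label{lem-sharp}
We have
\be\label{integral}
\det A\leq l\binom nk\int_0^\infty\la^{l-1}f_k(\la)\,d\la.
\ee
Consequently $\varrho(A)\leq1$.
\end{lemma}
\begin{proof}
For $\la<r_j$ we have $f_j(\la)=j\int_\la^{r_j}f_{j-1}$. Hence $f_j(\la)\leq j\int_\la^\infty f_{j-1}$ for all $\la$. Start from $\det A=f_n(0)$ and apply this for $j=n,\dots,k+1$ to get \eqref{integral}. The function
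\be\label{beta}
b(\la)=l\binom nk\la^{l-1}(1-\la)^k
\ee
is a probability density on $[0,1]$. So \eqref{fk} and \eqref{integral} give $\varrho(A)\leq1$.
\end{proof}

For $k\geq2$ the bound $\varrho(A)\leq1$ becomes useless as $q\to0$. In that range we use the next lemma.

\begin{lemma}(\textbf{Estimate near $\p\Gamma_k$})\label{lem-degenerate}
If $y\leq w+tq$ with $w,t\geq0$, then
\[
\det A\leq\binom n{l+1}w^{l+1}H_{k-1}(A)+Gq\,t^k\Big(\binom nl^{1/l}w+tq\Big)^l.
\]
\end{lemma}
\begin{proof}
Let $Z$ be a random variable in $[0,1]$ with $\mathbb P(Z>z)=(1-z)^k$. Then $\mathbb EZ^l=\binom nl^{-1}$. On $[0,\infty)$ the function $f_k$ is Lipschitz with constant $kH_{k-1}(A)$. Using this for $\la<w$, and \eqref{fk} for $\la\geq w$, we obtain
\[
f_k(\la)\leq kH_{k-1}(A)(w-\la)_++Gq\,t^k\,\mathbb P(w+tqZ>\la),\qquad\la\geq0.
\]
Insert this in \eqref{integral}. Since $\frac k{l+1}\binom nk=\binom n{l+1}$, we get
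\[
\det A\leq\binom n{l+1}w^{l+1}H_{k-1}(A)+Gq\,t^k\binom nl\,\mathbb E(w+tqZ)^l.
\]
The triangle inequality in $L^l$ completes the proof.
\end{proof}

We also need to know that $H_{k-1}(A)$ is not too small when Lemma \ref{lem-sharp} is close to an equality. It is essential that the error is linear in $1-\varrho(A)$ and that the constant depends only on $l$.

\begin{lemma}(\textbf{Stability})\label{lem-stable}
If $l\geq2$, then
\[
H_{k-1}(A)\geq Gq^{1-k}y^{k-1}\big[1-Cl^3(1-\varrho(A))\big].
\]
\end{lemma}
\begin{proof}
By homogeneity we take $y=1$. Let $\e=1-\varrho(A)$. We may assume $\e\leq1/(224\,l)$, since otherwise the right side is negative once $C\geq224$.

Let $\kappa_1,\dots,\kappa_k>0$ be the roots of $H_k(A-\la I)$. Substitute $z=1/(1-\la)$ and define
\[
\psi(z)=-\log\frac{f_k(\la)}{Gq^{1-k}(1-\la)^k}=\log(Gq^{1-k})-\sum_{i=1}^k\log\big(1+(\kappa_i-1)z\big).
\]
The second expression is valid on an interval $(0,z_*)$ with $1<z_*\leq\infty$, and $\psi=+\infty$ beyond it. By \eqref{fk}, $\psi\geq0$. On $(0,z_*)$ the function $\psi$ is convex, and
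\be\label{third}
z^2\psi''(z)=\sum_i\Big(\frac{(\kappa_i-1)z}{1+(\kappa_i-1)z}\Big)^2\quad\mbox{is nondecreasing.}
\ee
Since $H_{k-1}(A)=\frac1k\prod\kappa_i\sum\kappa_i^{-1}$ and $\psi'(1)=\sum\kappa_i^{-1}-k$, we have
\be\label{target}
\frac{H_{k-1}(A)}{Gq^{1-k}}=e^{-\psi(1)}\Big(1+\frac{\psi'(1)}k\Big)\geq1-\psi(1)-\frac{\max\{-\psi'(1),0\}}k.
\ee

\textbf{Step 1.} We find four well separated points at which $\psi$ is small. By \eqref{integral},
\be\label{mean}
\int_0^1(1-e^{-\psi})\,b(\la)\,d\la\leq\e.
\ee
Let $\la_0=\frac{l-1}{n-1}$. Then $b(\la_0)/n$ is the probability that a binomial variable with parameters $(n-1,\la_0)$ equals $l-1$, which is both its mean and its mode. By Markov's inequality this variable is less than $2l-2$ with probability at least $1/2$. Hence $b(\la_0)\geq n/(4l)$. On the interval $J=[\la_0-\frac1{2(n-1)},\la_0]$ we therefore have
\[
b\geq\Big(1-\frac1{2(l-1)}\Big)^{l-1}b(\la_0)\geq\frac n{8l}.
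\]
Cut $J$ into seven equal intervals. Each has $b$-measure at least $1/(112\,l)$. By \eqref{mean}, each contains a point where $1-e^{-\psi}\leq112\,l\e\leq\frac12$, and there $\psi\leq\eta:=224\,l\e$. Choose such points in the first, third, fifth and seventh intervals.

Let $S=(n-1)/k$. On $J$ we have $\frac23S\leq z\leq S$ and $dz/d\la=z^2$. So the chosen points satisfy
\[
1\leq z_0<z_1<z_2<z_3\leq S,\qquad z_{i+1}-z_i\geq\frac S{32k},\qquad0\leq\psi(z_i)\leq\eta.
\]

\textbf{Step 2.} We extrapolate to $z=1$. Convexity on $[z_0,z_1]$ gives $\psi'(z_1)\geq-32k\eta$. The second divided difference at $z_1,z_2,z_3$ gives a point of $(z_1,z_3)$ where $z^2\psi''\leq Ck^2\eta$. By \eqref{third}, $\psi''\leq Ck^2\eta$ on $[1,z_1]$. This interval has length at most $S-1\leq l/k$. Integrating twice, we find
\[
\psi'\geq-Ckl\eta\ \ \mbox{on }[1,z_1],\qquad\psi(1)\leq Cl^2\eta.
\]
The lemma now follows from \eqref{target}.
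\end{proof}

\section{The monotonicity quantity}\label{sec-monotone}

In this section we bound the integral of the term $H_{k-1}(A)$ in Lemma \ref{lem-degenerate}. Hessian integrals of convex functions were compared with curvature integrals in \cite{CW1, CW2, Qiu}, by repeated integration by parts and with one extra degree of convexity. That extra degree is available to us, because we work at order $k-1$. We need a sharp weighted comparison, and we derive it from a monotonicity formula.

Let $g\in C^\infty(\Sigma)$. For $r>\max|\nabla g|$ put
\[
t_r=\sqrt{r^2-|\nabla g|^2},\qquad B_r=\nabla^2g+t_rh,
\]
and
\be\label{Phi}
\Phi(r)=r^{-k}\int_\Sigma\frac{r^2\s_{k-1}(B_r)-T_{k-1}(B_r)(\nabla g,\nabla g)}{t_r}\,d\mu.
\ee

\begin{proposition}\label{prop-monotone}
We have $\Phi(r)\to\int_\Sigma\s_{k-1}(h)\,d\mu$ as $r\to\infty$, and
\[
\Phi'(r)=k\,r^{-k-1}\int_\Sigma\frac{T_{k-1}(B_r)(\nabla g,\nabla g)}{t_r}\,d\mu.
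\]
\end{proposition}
\begin{proof}
The limit holds because $B_r/r\to h$ and $t_r/r\to1$ uniformly.

On $\R\times\Sigma$ consider $\Xi(t,x)=\nabla g+t\nu$ and $F=X+\e\,\Xi$, with components indexed by $0,\dots,n$. Define the $n$-form
\[
\omega=\sum_{i=0}^n(-1)^i\,\Xi^i\,dF^0\wedge\dots\wedge\widehat{dF^i}\wedge\dots\wedge dF^n.
\]
Then $d\omega=\p_\e(dF^0\wedge\dots\wedge dF^n)$. Orient $\Sigma$ so that $(\nu,e_1,\dots,e_n)$ is positive. We have $\p_tF=\e\nu$, and the tangential part of $dF$ along $\Sigma$ is $I+\e(\nabla^2g+th)$. Therefore
\be\label{domega}
d\omega=\p_\e\big[\e\det(I+\e(\nabla^2g+th))\big]\,dt\wedge dA.
\ee

On the graph $t=t_r(x)$ we have $|\Xi|=r$. So along this graph
\[
d\,\Xi(e)=B_re-t_r^{-1}(B_r\nabla g\cdot e)\,\nu.
\]
For small $\e$, the pullback of $\omega$ to the graph is thus $dA$ times
\begin{align*}
\det\begin{pmatrix}t_r&-\e\,t_r^{-1}(B_r\nabla g)^T\\ \nabla g&I+\e B_r\end{pmatrix}
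&=\frac{\det(I+\e B_r)}{t_r}\Big(r^2-(I+\e B_r)^{-1}\nabla g\cdot\nabla g\Big)\\
&=\sum_j\e^j\,\frac{r^2\s_j(B_r)-T_j(B_r)(\nabla g,\nabla g)}{t_r}.
\end{align*}
Here we used that $\sum_j\e^jT_j(B)$ is the adjugate of $I+\e B$. Apply Stokes' theorem between two such graphs and compare the coefficients of $\e^{k-1}$. By \eqref{domega},
\[
r^k\Phi(r)-r_0^k\Phi(r_0)=k\int_\Sigma\int_{t_{r_0}}^{t_r}\s_{k-1}(\nabla^2g+th)\,dt\,d\mu.
\]
Hence $(r^k\Phi)'=k\int_\Sigma r\,t_r^{-1}\s_{k-1}(B_r)\,d\mu$. Together with \eqref{Phi} this gives the formula for $\Phi'$.
\end{proof}

For the rest of the paper we fix
\[
R=\Big(1+\frac{2(l+1)}k\Big)^{1/2}.
\]
We call $g$ \textbf{admissible} at a point if $|\nabla g|\leq1$ and $B_R\in\Gamma_k$ there. At such a point we define
\[
\Psi[g]=\frac{R^{2-k}}{t_R}\Big(1-\frac{|\nabla g|^2}2\Big)H_{k-1}(B_R)>0.
\]
Note that $\Psi[g]=G$ when $g$ is constant.

\begin{corollary}\label{cor-monotone}
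If $g$ is admissible on all of $\Sigma$, then $\int_\Sigma\Psi[g]\,d\mu\leq\int_\Sigma G\,d\mu$.
\end{corollary}
\begin{proof}
By (G3), $T_{k-1}(B_r)\geq T_{k-1}(B_R)$ for $r\geq R$. Integrating $\Phi'$ over $[R,\infty)$ gives
\[
\int_\Sigma\s_{k-1}(h)\,d\mu\geq\int_\Sigma\Big[\frac{R^{2-k}}{t_R}\s_{k-1}(B_R)-Q\,T_{k-1}(B_R)(\nabla g,\nabla g)\Big]d\mu,
\]
where $Q=k\int_R^\infty r^{-k-1}(t_R^{-1}-t_r^{-1})\,dr$. Since $\log(1+\alpha x)\leq\alpha\log(1+x)$ for $\alpha\geq1$ and $x\geq0$,
\[
\frac1{t_R}-\frac1{t_r}\leq\frac1{t_R}\log\frac{t_r}{t_R}=\frac1{2t_R}\log\Big(1+\frac{r^2-R^2}{t_R^2}\Big)\leq\frac{R^2}{t_R^3}\log\frac rR.
\]
As $kt_R^2\geq2(l+1)$, it follows that
\[
Q\leq\frac{R^{2-k}}{k\,t_R^3}\leq\frac{R^{2-k}}{2(l+1)\,t_R}.
\]
Finally, $T_{k-1}(B_R)$ is positive with trace $(l+1)\s_{k-1}(B_R)$. Hence $T_{k-1}(B_R)(\nabla g,\nabla g)\leq(l+1)\s_{k-1}(B_R)|\nabla g|^2$, and the corollary follows.
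\end{proof}

The solution $u$ of \eqref{linear} is admissible on $U$, because $B_R=A_t+(t_R-t)h$ and $t<t_R$ for $t\in I_x$. It need not be admissible elsewhere. We get around this with a regularized maximum, as in Richberg's smoothing \cite{Ric}.

\begin{lemma}(\textbf{Estimate on the contact set})\label{lem-contact}
We have $\int_U\Psi[u]\,d\mu\leq\int_\Sigma G\,d\mu$.
\end{lemma}
\begin{proof}
Let
\[
\phi(z)=\sup_{|\xi|<1}\big[\xi\cdot z+\min_\Sigma(u-\xi\cdot X)\big],\qquad z\in\R^{n+1}.
\]
This function is convex and $1$-Lipschitz, and $\phi=u$ on $U$. Fix a compact set $K\subset U$ and $\chi\in C_c^\infty(U)$ with $\chi=2$ near $K$. Since $|\nabla u|<1$ on $U$ and $\Gamma_k$ is open, $g_1=u+\eta(\chi-1)$ is admissible on $U$ for small $\eta>0$.

Let $\tilde\phi$ be a mollification of $\phi$ with $|\tilde\phi-\phi|<\eta/2$, and let $g_2=\tilde\phi|_\Sigma$. Then $\nabla^2g_2+\tilde\phi_\nu h\geq0$ and $|\nabla g_2|^2+\tilde\phi_\nu^2\leq1<R^2$. So $g_2$ is admissible on $\Sigma$.

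Choose a smooth convex function $\vartheta$ with $\vartheta(x)=x_+$ for $|x|\geq\eta/2$, and put $g=g_2+\vartheta(g_1-g_2)$ on $U$. Then $g=u+\eta$ near $K$, and $g=g_2$ off the support of $\chi$. Thus $g$ extends smoothly to $\Sigma$ by $g_2$. With $\alpha=\vartheta'(g_1-g_2)\in[0,1]$, we have on $U$
\[
\nabla g=\alpha\nabla g_1+(1-\alpha)\nabla g_2,\qquad\nabla^2g\geq\alpha\nabla^2g_1+(1-\alpha)\nabla^2g_2.
\]
The function $\zeta\mapsto\sqrt{R^2-|\zeta|^2}$ is concave and $h\in\Gamma_k$. So $g$ is admissible on $\Sigma$ by (G1). Corollary \ref{cor-monotone} gives
\[
\int_K\Psi[u]\,d\mu\leq\int_\Sigma\Psi[g]\,d\mu\leq\int_\Sigma G\,d\mu.
\]
It remains to let $K$ exhaust $U$.
\end{proof}

\section{The pointwise estimate}\label{sec-pointwise}

In this section we assume $l\geq8$.

\subsection{Choice of the data}\label{subsec-data}
Let
\[
\delta=\frac kn\log\frac{en}k\in\Big[\frac kn,1\Big],\qquad p=e^{C_1\delta},\qquad q_0=\frac k{8n},
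\]
where $C_1\geq17$ is an absolute constant, fixed at the end of this section. In \eqref{rho} we take
\[
m=0\ \ \mbox{if }k\leq n/2,\qquad m=\lfloor n/4\rfloor\ \ \mbox{if }k>n/2.
\]
In the second case $n\geq17$, so $m\geq4$ and $m\geq n/5$. Put
\[
a=\frac n{n+m},\qquad\theta=\frac{l+1}M,\qquad\mbox{so that}\quad0<1-\theta=\frac{k+m}M\leq\frac{3k}{2n}.
\]
Dilate $\Omega$ so that
\be\label{normal}
\int_\Sigma q^pG\,d\mu=\int_\Sigma G\,d\mu.
\ee
Then we may solve \eqref{linear} with
\be\label{w}
w=\frac\theta{ap}(1-q^p)\leq\frac{l+1}{np}.
\ee
From now on $t_R$, $B_R$ and $\Psi$ refer to this solution $u$.

We record some numerical bounds. Let $E=\min\{l+1,\,k\log(en/k)\}$. Treating $k\leq n/2$ and $k>n/2$ separately, we see that $E\leq3\delta l$. Moreover,
\be\label{numbers}
e\leq l+1\leq e^E,\qquad R^k\leq e^E,\qquad\binom nj\Big(\frac jn\Big)^j\leq e^E\quad\mbox{for }j=l,\,l+1.
\ee
For the first bound, note that $x\log(en/x)$ increases on $(0,n]$. For the second, use $R^2\leq e^{2(l+1)/k}$ and $R^2\leq3n/k$. For the third, the binomial theorem bounds the left side by $(n/(n-j))^{n-j}$, read as $1$ if $j=n$. This is at most $e^j$, and also at most $(en/k)^k$.

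\subsection{Two elementary inequalities}

\begin{lemma}\label{lem-power}
If $q\geq q_0$, then $1+aw/q\leq q^{-\theta}$.
\end{lemma}
\begin{proof}
We must show that
\[
F(q)=\frac{q^{1-\theta}-q}\theta-\frac{1-q^p}p\geq0.
\]
We have $F(1)=F'(1)=0$. The function $q^{1+\theta}F''(q)=(p-1)q^{p-1+\theta}-(1-\theta)$ is increasing, and it is positive at $q=1$. So for some $q_1<1$, $F$ is concave on $(0,q_1]$, and convex and nonnegative on $[q_1,\infty)$. It is therefore enough to check that $F(q_0)\geq0$. Using $1-q_0^\theta\geq\theta(1-q_0)$, we get
\[
F(q_0)\geq q_0^{3k/(2n)}(1-q_0)-p^{-1}\geq e^{-4\delta}e^{-\delta}-p^{-1}>0.\qedhere
\]
\end{proof}

For $0\leq s<1$ and $v\in\R$, let $\tau=\sqrt{1-s^2}$ and
\[
\mathcal I(v,s)=M\int_{-\tau}^\tau(s^2+t^2)^{m/2}(t+v)_+^n\,dt.
\]

\begin{lemma}\label{lem-fiber}
Suppose that $\beta\geq1$, $1+v\leq\beta$ and $m\beta\leq n/2$. Then
\[
\mathcal I(v,s)\leq e^{-ns^2/(4\beta)}(1+av)_+^M.
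\]
\end{lemma}
\begin{proof}
Let $\mathcal J=M\int_{-\tau}^\tau(t+v)_+^n\,dt$. Then $\mathcal I\leq\mathcal J\leq\frac{M\beta}n(\tau+v)_+^n$. Since $m=0$ or $m\geq2$,
\[
\frac{\p\mathcal I}{\p(s^2)}\leq\frac m2\mathcal J-\frac M{2\tau}(\tau+v)_+^n\leq\Big(\frac m2-\frac n{2\beta}\Big)\mathcal J\leq-\frac n{4\beta}\,\mathcal I.
\]
So we may take $s=0$. The case $m=0$ is then immediate.

Let $m>0$. For $t\geq0$ the arithmetic-geometric mean inequality gives $t^m(t+v)_+^n\leq(t+av)_+^{n+m}$. Hence the interval $[0,1]$ contributes at most $(1+av)_+^M-(av)_+^M$ to $\mathcal I(v,0)$. The interval $[-1,0]$ contributes at most
\[
M\int_0^{v_+}t^m(v_+-t)^n\,dt=\binom{n+m}m^{-1}v_+^M.
\]
This is at most $(av)_+^M$, because
\[
\binom{n+m}m\geq\Big(1+\frac nm\Big)^m\geq5^m\geq e^{3m/2}\geq e^{mM/n}\geq a^{-M}.\qedhere
\]
\end{proof}

\subsection{The estimate of $\rho$}
Extend $\rho$ and $\Psi$ by zero outside $U$. Define
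\[
L=1+\frac{k-1}R\,w.
\]
By \eqref{normal} and \eqref{w},
\be\label{L}
L\leq l+2\qquad\mbox{and}\qquad\int_\Sigma LG\,d\mu=\int_\Sigma G\,d\mu.
\ee
For $x\in U$ let $\e(x)=1-\sup_{t\in I_x}\varrho(A_t)$. This function is upper semicontinuous, and it takes values in $[0,1)$ by Lemma \ref{lem-sharp}. Put
\[
\mathcal D=\min\{1,\e+ks^2\}\ \ \mbox{on }U\cap\{q\geq q_0\},\qquad\mathcal D=1\ \ \mbox{elsewhere}.
\]

\begin{proposition}\label{prop-pointwise}
There are absolute constants $c_1>0$ and $C_1\geq17$ such that, with $\gamma=c_1l^{-4}$,
\be\label{pointwise}
\rho\leq G-\gamma\,(LG-\Psi)-\gamma\,\mathcal DG\qquad\mbox{on }\Sigma.
\ee
\end{proposition}
\begin{proof}
We take $c_1\leq1$, so that $\gamma(L+1)\leq\frac34$. Then \eqref{pointwise} holds outside $U$. Let $x\in U$.

\textbf{Case 1:} $q\geq q_0$. Put $v=w/q$. For $t\in I_x$ we have $\<P,A_t\>=q(t+v)>0$, and
\[
\det A_t=\varrho(A_t)\,Gq^{l+1}(t+v)^n.
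\]
Hence $\rho\leq(1-\e)Gq^{l+1}\mathcal I(v,s)$.

If $m=0$, Lemma \ref{lem-power} gives $1+v\leq1/q_0$, and we apply Lemma \ref{lem-fiber} with $\beta=8n/k$. If $m>0$, then $l+1\leq k$ and $p\geq8$. So \eqref{w} gives $v\leq8(l+1)/(pk)\leq1$, and we apply Lemma \ref{lem-fiber} with $\beta=2$. In both cases $n/(4\beta)\geq k/32$. Also $q^{l+1}(1+av)_+^M\leq1$ by Lemma \ref{lem-power}. Therefore
\be\label{gain}
\rho\leq(1-\e)\,e^{-ks^2/32}\,G\leq(1-c\mathcal D)\,G.
\ee

Next we bound $\Psi$ from below. For $t\in I_x$, Lemma \ref{lem-stable} gives
\[
H_{k-1}(A_t)\geq G(t+v)^{k-1}\big[1-Cl^3(1-\varrho(A_t))\big]_+.
\]
Write $B_R=A_t+(t_R-t)h$, use the superadditivity of $H_{k-1}^{1/(k-1)}$, and take the supremum over $t\in I_x$. This yields
\[
H_{k-1}(B_R)\geq G(t_R+v)^{k-1}(1-Cl^3\e)_+,
\]
which is also trivially true for $k=1$. Since $t_R\leq R$, we obtain
\[
\frac\Psi G\geq\zeta\Big(\frac{t_R+v}R\Big)^{k-1},\qquad\mbox{where }\zeta=\Big(1-\frac{s^2}2\Big)(1-Cl^3\e)_+\in[0,1].
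\]
We have $t_R+v>0$ and $t_R\geq R-s^2$. Moreover $v-w=w(1-q)/q\geq0$, because $w$ has the sign of $1-q$. By Bernoulli's inequality,
\[
\Big(\frac{t_R+v}R\Big)^{k-1}\geq1+\frac{k-1}R(w-s^2)\geq L-ks^2.
\]
Thus $L-\Psi/G\leq(l+2)(1-\zeta)+ks^2\leq Cl^4(\e+ks^2)$. Also $L-\Psi/G\leq l+2$. Together these give
\be\label{loss}
LG-\Psi\leq Cl^4\,\mathcal DG.
\ee
By \eqref{gain} and \eqref{loss}, inequality \eqref{pointwise} holds once $c_1$ is small. The constants so far do not depend on $C_1$, and we now fix $c_1$.

\textbf{Case 2:} $q<q_0$. Here $w>0$. For $t\in I_x$ we have $\<P,A_t\>\leq w+t_+q$, and $H_{k-1}(A_t)\leq H_{k-1}(B_R)$ by (G1). We apply Lemma \ref{lem-degenerate} with $t_+$ in place of $t$. By \eqref{w} and \eqref{numbers},
\[
\binom n{l+1}w^{l+1}\leq e^Ep^{-l-1},\qquad\binom nl^{1/l}w+q\leq\frac{e^{6\delta}}p+\frac\delta8\leq e^{-\delta}+\frac\delta8\leq1.
\]
Hence
\[
\det A_t\leq e^Ep^{-l-1}H_{k-1}(B_R)+Gq_0\,t_+^k.
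\]
Now integrate in $t$. We have $Mq_0/(k+1)\leq\frac14$, and $H_{k-1}(B_R)\leq2t_RR^k\Psi\leq2t_Re^E\Psi$. So
\be\label{case2}
\rho\leq2\Lambda t_R\,e^{2E}p^{-l-1}\,\Psi+\frac G4,\qquad\mbox{where }\Lambda=M\int_{-\tau}^\tau(s^2+t^2)^{m/2}dt.
\ee

We claim that $\Lambda t_R\leq Cl^2$. If $m=0$, then $n\leq2l$, so $\Lambda\leq4l+2$ and $t_R\leq\sqrt{2l+3}$. If $m>0$, we use $s^2+t^2\leq e^{-\tau(\tau-|t|)}$ to get
\[
\Lambda\leq2M\min\Big\{\tau,\frac2{m\tau}\Big\}\leq C\min\Big\{\sqrt n,\frac1\tau\Big\}.
\]
In this case $t_R=\sqrt{\tau^2+R^2-1}\leq\tau+C\sqrt{l/n}$, and the claim follows again.

By the claim and \eqref{numbers},
\[
2\gamma^{-1}\Lambda t_R\,e^{2E}\leq Cl^6e^{2E}\leq e^{CE}\leq e^{3C\delta l}.
\]
Choose $C_1$ so large that the right side is at most $p^l=e^{C_1\delta l}$. Then \eqref{case2} gives $\rho\leq\gamma\Psi+G/4$. Since $\gamma(L+1)\leq\frac34$, this implies \eqref{pointwise}.
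\end{proof}

\section{Proof of the inequalities}\label{sec-proof}

Balls give equality in both theorems. It remains to prove the inequalities and to show that equality forces a ball.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $V=\int_\Sigma G\,d\mu$. Inequality \eqref{main} is invariant under dilations, and it can be written as
\[
\Big(\frac1V\int_\Sigma q^pG\,d\mu\Big)^{1/p}\geq V^{-\frac1{l+1}}.
\]
The left side is nondecreasing in $p$. So if the theorem, including its equality case, holds for one exponent, then it holds for all larger ones. Put $C_0=e^{C_1}-1$. Since $e^{C_1\delta}\leq1+C_0\delta$, it suffices to treat one exponent $p\leq e^{C_1\delta}$.

Suppose first that $l\leq7$. Then $\delta\geq k/n\geq1/8$, so $e^{C_1\delta}\geq8$ and we may take $p=l+1$. The Gauss map sends $\{h>0\}$ onto almost all of $\Sn$. By (G4),
\[
1\leq\int_{\{h>0\}}\det h\,d\mu\leq\int_\Sigma q^{l+1}G\,d\mu,
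\]
which is \eqref{main}. If equality holds, then $\Sigma$ is totally umbilic by (G4), so $\Omega$ is a ball.

Now let $l\geq8$ and $p=e^{C_1\delta}$. Under the normalization \eqref{normal} we have to show that $V\geq1$. By \eqref{L} and Lemma \ref{lem-contact}, $\int_\Sigma(LG-\Psi)\,d\mu\geq0$. So Lemma \ref{lem-cover} and Proposition \ref{prop-pointwise} give
\[
1\leq\int_\Sigma\rho\,d\mu\leq V-\gamma\int_\Sigma\mathcal DG\,d\mu.
\]
This proves \eqref{main}.

If $V=1$, then $\mathcal D=0$ almost everywhere. Thus $U$ has full measure, and $s=\e=0$ almost everywhere. So $u$ is constant, $w=0$, $q=1$ and $A_t=th$. On $U$ we then have $h>0$ and $\varrho(A_t)=\det h/(Gq^{l+1})$. Since $\e=0$ almost everywhere, (G4) and continuity give $h=I$ on $\Sigma$. Hence $\Omega$ is a ball.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-second}]
Let $W=\int_\Sigma q^{k/n}G\,d\mu$ and $\alpha=W^{-1}\int_\Sigma H_k\,d\mu$. Solve \eqref{linear} with $w=\alpha q^{k/n}-q$, and take $m=0$ in \eqref{rho}. With $\tau=\sqrt{1-s^2}$, Lemma \ref{lem-sharp} gives on $U$
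\begin{align*}
\rho&\leq(n+1)\,Gq^{1-k}\int_{-\infty}^\tau(w+tq)_+^n\,dt=Gq^{-k}(w+\tau q)_+^{n+1}\\
&\leq Gq^{-k}(w+q)^{n+1}=\alpha^{n+1}q^{k/n}G.
\end{align*}
By Lemma \ref{lem-cover}, $\alpha^{n+1}W\geq1$. This is the asserted inequality.

If equality holds, then $U$ has full measure and $\tau=1$ almost everywhere. So $u$ is constant, $w=0$, and on $U$ we have $h>0$ and $\rho=\det h$. Equality in the last display then means $\det h=Gq^{l+1}$ almost everywhere. By (G4), $\Omega$ is a ball.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFM} V. Agostiniani, M. Fogagnolo and L. Mazzieri, \emph{Minkowski inequalities via nonlinear potential theory}, Arch. Ration. Mech. Anal. 244 (2022).

\bibitem{Bre} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. 34 (2021).

\bibitem{BE} S. Brendle and M. Eichmair, \emph{Proof of the Michael--Simon--Sobolev inequality using optimal transport}, J. Reine Angew. Math. 804 (2023).

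\bibitem{CNS} L. Caffarelli, L. Nirenberg and J. Spruck, \emph{The Dirichlet problem for nonlinear second order elliptic equations, III}, Acta Math. 155 (1985).

\bibitem{CM} J. S. Case and D. Mengesha, \emph{The sharp $L^2$-Michael--Simon inequality}, arXiv:2610.12309.

\bibitem{CW1} S.-Y. A. Chang and Y. Wang, \emph{Inequalities for quermassintegrals on $k$-convex domains}, Adv. Math. 248 (2013).

\bibitem{CW2} S.-Y. A. Chang and Y. Wang, \emph{Some higher order isoperimetric inequalities via the method of optimal transport}, Int. Math. Res. Not. (2014).

\bibitem{CL} S.-S. Chern and R. K. Lashof, \emph{On the total curvature of immersed manifolds}, Amer. J. Math. 79 (1957).

\bibitem{FM} M. Fogagnolo and L. Mazzieri, \emph{A sharp total mean curvature inequality in $\R^3$}, arXiv:2612.06586.

\bibitem{FS} A. Freire and F. Schwartz, \emph{Mass-capacity inequalities for conformally flat manifolds with boundary}, Comm. Partial Differential Equations 39 (2014).

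\bibitem{Gar} L. G{\aa}rding, \emph{An inequality for hyperbolic polynomials}, J. Math. Mech. 8 (1959).

\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009).

\bibitem{Li} J. Li, \emph{The quermassintegral inequalities for $k$-convex spiral-star-shaped domains}, arXiv:2610.35394.

\bibitem{LL1} J. Li and X. Li, \emph{Minkowski inequality for mean-convex spheres}, arXiv:2612.04335.

\bibitem{LL2} J. Li and X. Li, \emph{Minkowski inequality for surfaces}, arXiv:2612.06212.

\bibitem{Pham} D. Pham, \emph{Some geometric inequalities by the ABP method}, arXiv:2305.05819.

\bibitem{Qiu} G. Qiu, \emph{A family of higher-order isoperimetric inequalities}, Commun. Contemp. Math. 17 (2015).

\bibitem{Ric} R. Richberg, \emph{Stetige streng pseudokonvexe Funktionen}, Math. Ann. 175 (1968).

\bibitem{SW} W. Sheng and Y. Wang, \emph{Alexandrov--Fenchel inequalities for closed axisymmetric hypersurfaces}, arXiv:2610.15311.

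\bibitem{Tru} N. S. Trudinger, \emph{Isoperimetric inequalities for quermassintegrals}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11 (1994).

\bibitem{WY} Y. Wang and S. Yang, \emph{Higher-order Minkowski inequalities via gradient-weighted Hessian potentials}, arXiv:2611.30919.

\bibitem{Xiao} L. Xiao, \emph{Generalized Minkowski inequality via degenerate Hessian equations on exterior domains}, arXiv preprint, July 2022.

\end{thebibliography}
\end{document}
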